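# The classification of overconstrained revolute loops, except for six joints with one degree of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed chain of $n$ revolute joints is expected to have $n-6$ degrees of freedom. We determine all chains that have more, with the single exception of six-joint chains with one degree of freedom. In particular, the classification is complete for every $n\ge7$. Unless three consecutive axes are concurrent, an overconstrained loop has at most eight joints. In the cases classified, it then comes from factoring a real polynomial into linear quaternion polynomials, or is glued from two such loops. The proof uses no computer algebra.

## 1. Introduction

A *loop* consists of $n$ rigid links, indexed modulo $n$. Link $j$ carries two distinct lines $L_j,L_{j+1}$, and links $j-1$ and $j$ turn against each other about $L_j$ through an angle $\theta_j$. A *motion* is a connected semialgebraic analytic submanifold $Y$ of the real configuration space, of dimension $d\ge1$. It is *overconstrained* if $d\ge n-5$, and *reduced* if no $\theta_j$ is constant on it. Deleting an idle joint, or merging two equal consecutive axes, does not increase $n-d$. One therefore classifies reduced motions.

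### Previous results

Delassus [3] settled $n=4$. Karger [8] settled $n=5$, and a conceptual proof is in [7]. Besides planar and spherical loops, these cases give the linkages of Bennett [1] and Goldberg [4]. The case $(n,d)=(6,1)$ is a long-standing open problem [10].

For $d\ge2$ the best results are due to Duarte Guerreiro, Li and Schicho [5]. They treat $d\ge n-4$, also with prismatic and helical joints. For revolute loops with $n\ge7$ and $d=n-5$ they obtain a necessary condition: some neighbouring axes are parallel, or some three consecutive axes satisfy a Bennett condition. Examples were known (see the references in [5]), but no classification. Thus Li, Schicho and Schröcker [9] needed a Gröbner basis computation to check that their seven-joint straight-line linkage has only one degree of freedom.

### The families

Lines are *concurrent* if they share a point of projective space, so parallel lines are concurrent. A *block* is a sequence of at least three consecutive concurrent axes, and the common point is its *centre*.

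Let $a_j$ and $\alpha_j$ be the signed distance and the angle between $L_j$ and $L_{j+1}$. Joint $j$ is a *Bennett joint* if both neighbouring axes are skew to $L_j$, their common normals with $L_j$ meet $L_j$ in the same point, and
$$a_{j-1}/\sin\alpha_{j-1}=\pm a_j/\sin\alpha_j .$$

Consider an open chain of $N$ links whose inner joints are Bennett joints. Orient its axes and normals so that $0<\alpha_j<\pi$ and $a_j=b\sin\alpha_j$, with a common $b\neq0$. Encode a position of the chain by the quaternions
$$q_j=k_je^{\mathbf i\varphi_j}\mathbf j,\qquad k_j=\tan(\alpha_j/2),\qquad \theta_j=\varphi_j-\varphi_{j-1},$$
and put
$$\Lambda(\lambda)=(1+\lambda q_1)\cdots(1+\lambda q_N).\tag{1}$$

Suppose $N=2p$ and the $k_j$ are equal in pairs. We show in Section 4 that the positions with $\Lambda\in\mathbb R[\lambda]$ are closed and form a family of dimension $p-1$. Call this family $F_{2p}$. Freezing one of its joints gives $F_{2p-1}$. Here $F_4$ is Bennett's linkage and $F_5$ is Goldberg's.

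**Theorem.** *Every reduced overconstrained motion with $(n,d)\ne(6,1)$ belongs, after cyclic renumbering, to one of the following families.*

- **A1.** *All axes are concurrent. Here $d\le n-3$.*
- **A2.** *The axes form two blocks with different centres. Here $d=n-5$.*
- **A3.** *The axes $L_4,\dots,L_n$ form a block whose centre lies on neither $L_1$ nor $L_3$, joint 2 is a Bennett joint, and the three equations (2) or (3) of Section 3 hold. Here $d=n-5$.*
- **F.** *One of $F_4,F_5,F_6,F_7,F_8$, with $d=1,1,2,2,3$ respectively.*
- **C1.** *A Goldberg linkage and a Bennett linkage share a link, which is removed. Here $n=7$, $d=2$.*
- **C2.** *We have $n=8$ and $L_4=L_8$, and this line forms a Bennett linkage both with $L_1,L_2,L_3$ and with $L_5,L_6,L_7$. Here $d=3$.*
- **C3.** *The loop is C2 with joint 8 frozen. Here $n=7$, $d=2$.*

Conversely, each construction has the stated mobility, although some joints may be idle for special data. For A and F this is shown in Sections 3 and 4. In C the two parts move independently, and in C2 they can also turn about their common axis.

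What is new is the completeness of the list for $n\ge7$ and $d=n-5$. No novelty is claimed for individual families. The smaller cases are reproved because the induction needs them. The case $(6,1)$ remains open.

**Corollary.**

1. *If $n\ge9$ and no three consecutive axes are concurrent, every reduced motion has $d\le n-6$.*
2. *The same bound holds for closed polygons with $n\ge7$ edges of fixed lengths and fixed angles different from $0,\pi$.*
3. *Every reduced motion of the seven-joint linkage of [9] is one-dimensional.*

Statement 1 is immediate. In statement 2 there are no blocks and no Bennett joints. In statement 3 the axes form groups of 2, 2 and 3 parallel lines with different directions. So there is a block, but there are no four consecutive concurrent axes, and Proposition 2 below applies.

**Sources of the method.** Bonds were introduced in [7]. Freezing joints, the use of isotropic planes, and Lemma 6 come from [5]. Lemma 7 is a valuation-theoretic relative of the $abc$-lemma used there. The polynomial (1) is the Lax representation of discrete pseudospherical surfaces [2], whose relation to Bennett linkages goes back to Wunderlich [11]. That real factors create families of factorizations is the "multiplication trick" of [9].

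## 2. Preliminaries

Throughout, $Y$ is reduced and overconstrained. All conclusions are analytic identities, so we may shrink $Y$ around a general point.

The functions $w_j=e^{i\theta_j/2}$ generate a field $F$ over $\mathbb C$. Functional dependence of angles is the same as algebraic dependence of the corresponding $w_j$. Pairwise dependence partitions the joints into *classes*. To *freeze* a joint is to pass to a general level set of its angle. This lowers $d$ by one and makes exactly the joints of its class idle.

We regard lines as elements of $\mathfrak{se}(3)$. Each tangent vector of $Y$ gives a relation $\sum\dot\theta_jL_j=0$, so the axes have rank at most $n-d$. The lines through a point span a three-dimensional space, its *bundle*. Two different bundles span a space of dimension five.

**Lemma 1.** *At a general point of $Y$:*

*(a) Any three consecutive axes are linearly independent. In particular $n-d\ge3$.*

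*(b) If $\theta_2,\theta_3$ are independent and $L_1,L_2,L_3$ are not concurrent, then $L_1,\dots,L_4$ are linearly independent.*

*Proof.* For distinct lines $L,L'$, let $V(L,L')$ be the span of $L$ and all rotated copies of $L'$ about $L$. The line $L'$ is the sum of a nonzero rotating part and an invariant part. Modulo $L$, the invariant part is a translation along $L$ of size $a\sin\alpha$. Hence $V(L,L')$ has dimension four for skew lines, and is a bundle for concurrent lines.

Thus $V(L_2,L_3)$ does not lie in the span of $L_1,L_2$, which gives (a). If (b) failed, the span of $L_1,L_2,L_3$ would contain $V(L_3,L_4)$ and would be a bundle. ∎

## 3. Loops with a block

Let $O$ be the centre of a block. Let $\xi$ be the point $O$ if it is finite, and otherwise an oriented plane perpendicular to the axes of the block. The rotations about a line $L$ fix $\xi$ exactly when $O\in L$.

Suppose $O\notin L_1$. Take $L_2$ as the $z$-axis, and let $L_1$ pass through $f=(a,0,z_0)$ with direction $(0,-\sin\alpha,\cos\alpha)$, where $0\le\alpha\le\pi$. Up to rotation about $L_2$, the element $\xi$ is determined by two invariants $(h,R)$. We compute them as $\xi$ turns about $L_1$ through an angle $\phi$.

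For a point, let $h$ be its height and $R$ its squared norm. If it has coordinate $t$ along $L_1$, measured from $f$, and distance $\rho>0$ from $L_1$, then
$$h=z_0+t\cos\alpha+\rho\sin\alpha\sin\phi,\qquad R=2z_0h-z_0^2+a^2+t^2+\rho^2+2a\rho\cos\phi .$$

For a plane $\nu\cdot X=R$ with $|\nu|=1$, let $h=\nu_z$. If $\nu$ makes the angle $\gamma\in(0,\pi)$ with $L_1$, and $t=R-\nu\cdot f$, then
$$h=\cos\gamma\cos\alpha+\sin\gamma\sin\alpha\sin\phi,\qquad R=z_0h+t+a\sin\gamma\cos\phi .$$

So $(h,R)$ traces an ellipse if $L_1,L_2$ are skew. Otherwise it traces a segment of positive length, whose slope determines the point $L_1\cap L_2$.

Use primes for an orbit about $L_3$. An ellipse determines its range of $h$, the line of midpoints of its chords $h=\text{const}$, and the longest such chord. Comparing these gives the following criterion.

> $(*)$ If $L_1,L_2,L_3$ are not concurrent, the two traces share an arc exactly when joint 2 is a Bennett joint and, for points and planes respectively,
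> $$\rho\sin\alpha=\rho'\sin\alpha',\quad t\cos\alpha=t'\cos\alpha',\quad a^2+t^2+\rho^2=a'^2+t'^2+\rho'^2,\tag{2}$$
> $$\sin\gamma\sin\alpha=\sin\gamma'\sin\alpha',\quad \cos\gamma\cos\alpha=\cos\gamma'\cos\alpha',\quad t=t'.\tag{3}$$
> For a given orbit about $L_1$, only finitely many orbits about $L_3$ satisfy these conditions.

**Proposition 2.** *If the loop has a block, then $Y$ is of type A.*

*Proof.* Let $L_{r+1},\dots,L_n$ be a maximal block, with centre $O$. If $r=0$ we have A1. Otherwise $O$ lies on neither $L_1$ nor $L_r$, and $\xi$ is fixed in links $n$ and $r$.

Since $\theta_1$ varies, the invariants $(h,R)$ vary, so $\xi$ is fixed in neither link 1 nor link 2. Hence $r\ge3$.

Let $e$ be the dimension of the projection of $Y$ to $(\theta_1,\dots,\theta_r)$. The block has rank three, so $d\le e+n-r-3$, and $e\ge r-2$. Consequently the velocities $v_1,\dots,v_r$ that these joints give to $\xi$ span at most a plane.

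*Case 1: $L_1,L_2,L_3$ are concurrent.* Let $L_1,\dots,L_m$ be a block with $m\le r$ maximal. It has a centre $O'\ne O$ and an element $\xi'$. The two blocks have rank five. If $m=r$ we obtain A2.

If $m<r$, then $d\ge n-5$ forces $\theta_{m+1},\dots,\theta_r$ to be independent. The distance or angle between $\xi$ and $\xi'$ is constant, since both are fixed in link $n$. Rotating one of them about a line preserves this quantity only if the line contains $O$ or $O'$. Varying $\theta_r$ therefore shows that $O'\in L_r$ always. If $r=m+1$ this contradicts maximality. If $r>m+1$ it fails when $\theta_{m+1}$ varies, because $O'\notin L_{m+1}$.

The same argument applies if $L_{r-2},L_{r-1},L_r$ are concurrent.

*Case 2: neither end triple is concurrent.* Suppose $\theta_1,\theta_2$ were independent. Then $\xi$ would sweep a surface in link 2, with tangent plane spanned by $v_1,v_2$. As $v_3$ lies in this plane, the surface would contain arcs of infinitely many orbits about $L_3$, contrary to $(*)$. So $\theta_1,\theta_2$ are dependent, and so are $\theta_{r-1},\theta_r$.

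If $r\ge4$, then $e\ge r-2$ makes the groups $(\theta_1,\theta_2)$ and $(\theta_3,\dots,\theta_r)$ independent of each other. The position of $\xi$ in link 2 is a function of either group, so it is constant. This is a contradiction. Hence $r=3$ and $e=1$, and $(*)$ gives A3. ∎

For the converse, take a configuration in which each block spans its bundle. The product map of one block is then a submersion to the three-dimensional stabilizer of $\xi$. That of two blocks is a submersion to the five-dimensional product of their stabilizers. This gives mobility $n-3$ for A1 and $n-5$ for A2. In A3, criterion $(*)$ gives one degree of freedom to joints 1, 2, 3, and the block adds $n-6$.

**From now on, no three consecutive axes are concurrent.**

## 4. Chains of Bennett joints

In dual quaternions, link $j$ of the chain (1) is the screw displacement about $\mathbf j$ through the dual angle $\alpha_j+\varepsilon a_j$. We have
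$$\tan\tfrac12(\alpha_j+\varepsilon a_j)=k_j(1+\varepsilon b).$$
Identify $\mathbb C$ with $\mathbb R+\mathbb R\mathbf i$, and include the joints on the two end axes. Then the displacement between the ends is $M(1+\varepsilon b)$, up to a constant dual scalar, where $M=\Lambda w$ and $w$ is a unit complex number.

With $x=\lambda^2$, and with $^*$ denoting conjugation of coefficients,
$$M=A(x)+\lambda B(x)\mathbf j,\qquad AA^*+xBB^*=P(x):=\prod_j(1+k_j^2x),\tag{4}$$
where $A,B\in\mathbb C[x]$. Three facts follow.

- If the ends are fixed, then $A(1),A'(1),B(1),B'(1)$ are constant.
- The end axes coincide exactly when $A(1)=A'(1)=0$ or $B(1)=B'(1)=0$.
- If $\Lambda$ is real, the chain closes, with a Bennett joint at the closing axis.

The first two remain true after dividing $M$ by a real factor.

**Lemma 3.** *Let $\Lambda$ have the form (4), with $\Lambda(0)=1$, and let its greatest real factor $\varrho$ have degree $2p$ in $\lambda$. Then its factorizations (1) form a set of dimension $p$. For $p=0$ the factorization is unique.*

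*Proof.* Write $\Lambda=\varrho\Lambda_0$ and $f=1+k_N^2\lambda^2$, and use induction on $N$. We use the following standard fact [6]. If $f$ divides the norm of a quaternion polynomial, but not the polynomial, then there is a unique right factor $1+\lambda q$ of norm $f$. In our situation, uniqueness and the symmetry $\Lambda(-\lambda)=\mathbf i\Lambda(\lambda)\mathbf i^{-1}$ give $q\in\mathbb C\mathbf j$.

If $f\nmid\varrho$, then $q_N$ is unique, and the quotient has greatest real factor $\varrho$.

If $f\mid\varrho$, then $q_N$ ranges over a circle, and the quotient is $(\varrho/f)\Lambda_0(1-\lambda q_N)$. Any real factor of $\Lambda_0(1-\lambda q_N)$ divides $f$. The factor $f$ occurs only if $1+\lambda q_N$ is a right factor of $\Lambda_0$, which holds for at most one $q_N$. So the remaining factors vary in dimension $p-1$, except for at most one $q_N$, where they vary in dimension $p$. ∎

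For real $\Lambda$, a common rotation of all $q_j$ preserves both $\Lambda$ and the joint angles. Hence $F_{2p}$ has dimension $p-1$.

We shall use the following remark several times. In $F_{2p}$, any one link is determined by the others up to finitely many choices. Indeed its end joints are Bennett joints, and its $k_j$ occurs in another link.

**Proposition 4.** *Let $N\in\{4,6\}$. Suppose a chain (1) with distinct end axes moves with fixed ends and with at least $N/2-1$ degrees of freedom. Then $M$ is constant and is a real polynomial times a quadratic one. The motion has dimension $N/2-1$ and is of type $F_{N+1}$.*

*Proof.* The greatest real factor $\varrho$ of $M$ divides the norm, so we may assume it constant. Put $M_0=M/\varrho$, and let $A,B,P$ now refer to $M_0$. We distinguish cases by the degree of $M_0$ in $\lambda$.

*Degree 0.* The end axes coincide, which is excluded.

*Degree 2.* The data at $x=1$ determine $M_0$, and Lemma 3 gives the dimension. Append two links given by a factorization of the conjugate of $M_0$. The total product becomes real, and the joint between the new links is frozen. This is $F_{N+1}$.

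*Degree 4.* The data at $x=1$ determine $B$, hence $AA^*$. Since $(A(1),A'(1))\neq0$, they leave finitely many choices for $A$. By Lemma 3 the dimension is at most $N/2-2$, a contradiction.

*Degree 6.* Substitute $x=1-1/y$ and multiply $A,B,P$ by $y^3,y^2,y^6$, keeping their names. Then
$$AA^*+y(y-1)BB^*=P,\qquad A=A_3y^3+A_2y^2+\cdots,\qquad B=B_2y^2+B_1y+\beta .$$
The pairs $(A_3,A_2)$ and $(B_2,B_1)$ are constant and nonzero. The polynomial $P$ is constant, of degree six, with $P(0)P(1)\ne0$.

As before, $\beta$ leaves finitely many choices for $A$, and hence for the configuration. The motion has dimension at least two, so $\beta,\beta^*$ are algebraically independent functions on it.

Consider the field generated by the coefficients of $A,A^*,B,B^*$, and its absolute values that are trivial on $\mathbb C(\beta^*)$. Extend them to polynomials by the Gauss norm, and write a tilde for residues. Then
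$$\|A\|\ge1,\qquad\|A^*\|\ge1,\qquad\|A\|\,\|A^*\|=\max(1,|\beta|).$$
If $|\beta|>1$, the normalized residues of $A$ and $A^*$ have product proportional to $y(y-1)B^*$, which has degree at least three. A factor of norm greater than one has normalized residue of degree at most one. So exactly one of the two factors has norm one.

Choose one absolute value with $|\beta|>1$. Name the factors $U,V$ so that $\|V\|>1$ there, and keep these names. At *every* absolute value with $\|V\|>1$ we then have
$$\tilde U\,\ell=y(y-1)B^*,\qquad\deg\ell\le1 .$$

If $U_3=0$, then $B_2\ne0$ because $\deg P=6$, and the degrees do not match. So $\tilde U$ is cubic, with constant root sum $-U_2/U_3$. If $B_2=0$, that sum would depend on $\beta^*$. Hence $B_2\ne0$, and $\ell$ has the constant root
$$e=1-B_1^*/B_2^*+U_2/U_3 .$$
As $B^*$ has no constant root, $e\in\{0,1\}$. Therefore $\tilde U(e)=cB^*(e)\neq0$, where $c\in\mathbb C\setminus\{0\}$ and $e$ do not depend on the absolute value.

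At all other absolute values, $\|V\|=1$, and $U(e)V(e)=P(e)$ gives $|U(e)|\ge1$. Thus $U(e)$ has no zeros, so it is algebraic over $\mathbb C(\beta^*)$. The residue identity then gives $U(e)=cB^*(e)$. Multiplying by the conjugate equation yields
$$cc^*B(e)B^*(e)=P(e),$$
contrary to the independence of $\beta$ and $\beta^*$. ∎

**Proposition 5.** *If $n\in\{4,6,8\}$, all joints are Bennett joints, and $d\ge n/2-1$, then $Y$ is of type $F_n$.*

*Proof.* Cut the loop at $L_1$ and form $\Lambda$ from all $n$ links. Write $\Lambda=\varrho\Lambda_0$ as in Lemma 3, with $\Lambda_0(0)=1$.

We have $\deg\Lambda_0\le4$. For $n=4$ this is trivial. Otherwise freeze joint $n$ and apply Proposition 4 to the first $n-2$ links.

The end axes of the full chain coincide, which leaves two cases for the polynomials $A,B$ of $\Lambda_0$.

If $B(1)=B'(1)=0$, then $B=0$. Now $AA^*$ has only real roots and $A(0)=1$, so $A$ is real. Thus $\Lambda$ is real.

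If $A(1)=A'(1)=0$, then $A=(x-1)^2$. The polynomial $B$ is determined up to finitely many choices and a unit factor, which a common rotation of the $q_j$ removes. Lemma 3 gives $d\le n/2-2$, a contradiction. ∎

## 5. Bonds

### Isotropic geometry

We complexify Euclidean space. A nonzero vector $\nu$ is *isotropic* if $\nu\cdot\nu=0$. A line is isotropic if its direction is, and a plane is isotropic if its normal is. We use three elementary facts.

- A real line $L$ lies in two conjugate isotropic planes. Their real points, including those at infinity, are the points of $L$. Their finite points together are the points at distance zero from $L$.
- An isotropic vector is perpendicular to only one real direction.
- On an isotropic plane, squared length is the square of a linear form.

**Lemma 6** (cf. [5]).

*(a) If a point of $L_1$ lies on an isotropic plane through $L_0$ and on one through $L_2$, then joint 1 is a Bennett joint.*

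*(b) For general $\theta_0$, the lines $L_{-1},L_1,L_2$ are not concurrent and do not satisfy the Bennett condition at $L_1$.*

*Proof.* (a) The point is not real, since otherwise the three axes would be concurrent. Along $L_1$, the squared distance from $L_0$ is $a_0^2+(s-s_0)^2\sin^2\alpha_0$, where $s_0$ is the foot of the common normal. Its nonreal zeros are $s_0\pm ia_0/\sin\alpha_0$. Compare with the corresponding expression for $L_2$.

(b) Suppose the assertion fails for infinitely many $\theta_0$. Concurrency at infinity would make $L_{-1},L_0,L_1$ parallel. Otherwise, one of the at most two finite points of $L_1$ at distance zero from $L_2$ has its whole orbit about $L_0$ in an isotropic plane $\Pi\supset L_{-1}$.

There are three kinds of orbit.

- If it is a point of $L_0$, it is real, and $L_{-1},L_0,L_1$ are concurrent.
- If it is a circle, it spans a plane perpendicular to $L_0$, which is not isotropic.
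- If it spans an isotropic line meeting $L_0$ perpendicularly, then $L_0$ is parallel to $L_{-1}$ and meets $\Pi$ in a finite point. Hence $L_0=L_{-1}$.

All three are impossible. ∎

The complexified displacement group is covered by $\mathrm{SL}_2(\mathbb C[\varepsilon])$. Let $s\in\mathbb C[\varepsilon]^2$ have nonzero primal part. Its symmetric square is a dual vector $\nu+\varepsilon\nu'$ of square zero, that is, the Plücker vector of an isotropic line $\ell(s)$. This construction is equivariant.

For a unit $\eta=\eta_0+\varepsilon\eta_1$ put $\mu(\eta)=\eta_1/\eta_0$. The line $\ell(\eta s)$ has Plücker vector $\nu+\varepsilon(\nu'+2\mu(\eta)\nu)$. It depends only on $s$ and $\mu(\eta)$, and lies in the same isotropic plane as $\ell(s)$. For the two basis vectors, these planes are the isotropic planes through the $z$-axis. All of this holds over any extension field of $\mathbb C$.

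### Gaps

The closure equation is
$$Z_1X_1\cdots Z_nX_n=\pm1,\qquad Z_j=\operatorname{diag}(w_j,w_j^{-1}),\qquad X_j\in \mathrm{SL}_2(\mathbb C[\varepsilon]).$$

A *bond* is an absolute value on $F$, trivial on $\mathbb C$, with $|w_j|\ne1$ for some $j$. Such joints are *active*. A joint is *free* if it is inactive and the residue of $w_j$ is transcendental over $\mathbb C$.

Every joint is active in some bond. If $\theta_i,\theta_j$ are independent, some bond has $j$ active and the whole class of $i$ free. To see this, extend $w_i,w_j$ to a transcendence basis and extend the $w_j$-adic absolute value to $F$.

For an active joint $j$, let $z_j$ be the larger diagonal entry of $Z_j$, and let $\sigma_j\in\{1,2\}$ be its position. A prime denotes the other index.

A *gap* is the possibly empty sequence of joints between two consecutive active joints $i,j$. Its *size* is the number of its joints. Its matrix $H=X_iZ_{i+1}\cdots X_{j-1}$ is integral. Let
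$$\kappa=\tilde H_{\sigma_i\sigma_j},$$
a dual number over the residue field. The gap is *turning* if the primal part of $\kappa$ vanishes, and *closed* if $\kappa=0$.

**Lemma 7.** *A bond has at least two turning gaps. If it has at most three, they are all closed.*

*Proof.* For a matrix over $F[\varepsilon]$, let $\|\cdot\|$ be the largest absolute value of its eight coefficients, and $\|\cdot\|_0$ that of its four primal coefficients. On matrices of determinant one, both are unchanged by inversion and by multiplication with integral matrices of determinant one.

A partial product from an active $Z_i$ to an active $Z_l$ equals
$$z_i\cdots z_l\Big(\big(\textstyle\prod\kappa\big)E_{\sigma_i\sigma_l}+\text{terms of norm}<1\Big),\tag{5}$$
where $E$ denotes a matrix unit and the product is over the gaps in between. Call it a *run* if none of those gaps is turning. A run $R$ has $\|R\|=\|R\|_0>1$.

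With at most one turning gap, the closure equation would make a run integral, which is impossible.

With two or three turning gaps, let $H$ be one of them, lying between maximal runs $R,R'$. By the closure equation, $(RHR')^{-1}$ is integral, or is a run multiplied by integral matrices. Hence $\|RHR'\|=\|RHR'\|_0$. By (5), the vanishing of the primal part of $\kappa$ forces $\kappa=0$. ∎

The residues define a position of the chain $L_i,\dots,L_j$ over the residue field. An object is *constant in a link* if it has coordinates in $\mathbb C$ in the frame of that link.

For a turning gap, an isotropic direction is perpendicular to both end axes. For a closed gap, $\tilde H$ maps the basis vector with index $\sigma_j$ to $\eta$ times the one with index $\sigma_i'$, where $\eta=\tilde H_{\sigma_i'\sigma_j}$ is a unit. So an isotropic plane $\Pi$ contains both end axes. The direction and the plane are constant in the first and the last link.

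Call a closed gap *pinned* if $\mu(\eta)\in\mathbb C$. Since $\det H=1$, this is equivalent to $\mu(\tilde H_{\sigma_i\sigma_j'})\in\mathbb C$. In a pinned gap, an isotropic *line* $\ell\subset\Pi$ is constant in the first and the last link.

**Lemma 8.**

*(a) An empty gap is never closed. If it is turning, its end axes are parallel.*

*(b) A turning gap of size one has no free joint. If it is closed, its joint is a Bennett joint.*

*(c) A closed gap of size two has no free joint.*

*(d) If a pinned gap of size three has a free middle joint, its other two joints are Bennett joints.*

*Proof.* Number the axes $L_0,L_1,\dots$, starting at the active joint. Part (a) follows from the elementary facts above.

(b) If joint 1 were free, the isotropic direction would be invariant under all rotations about $L_1$, hence perpendicular to $L_1$. All three axes would be parallel. The second assertion is Lemma 6(a).

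(c) The projective points $p=\Pi\cap L_1$ and $p'=\Pi\cap L_2$ are constant in link 1. If $p=p'$, this point is real and lies on $L_0,L_1,L_2$, which is excluded. So $p\neq p'$. The line $pp'$ is not at infinity, since it would then be real. It therefore lies in at most two isotropic planes, and $\Pi$ is constant in link 1.

If joint 1 were free, $\Pi$ would be invariant under all rotations about $L_1$. Being isotropic, it would contain $L_1$, which is impossible. The same holds for joint 2.

(d) First suppose $L_0\nparallel L_1$ and $L_3\nparallel L_4$. Then $p=\Pi\cap L_1$ and $p'=\Pi\cap L_3$ are finite, and are constant in links 1 and 2 respectively. Neither lies on $L_2$, since that would give three concurrent axes.

All points of $\ell$ have the same squared distance $\rho^2$ from $p$, and the same squared distance $\rho'^2$ from $p'$. Computing in the first and last link shows $\rho,\rho'\in\mathbb C$. As $\Pi$ is isotropic,
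$$(p-p')\cdot(p-p')=(\rho\pm\rho')^2\in\mathbb C .$$

Take $L_2$ as the $z$-axis in links 1 and 2, and put $p_\pm=p_x\pm ip_y$. With $u=\tilde w_2^{\,2}$, the left side is
$$\text{const}-u\,p_-p'_+-u^{-1}p_+p'_- .$$
Since $u$ is transcendental, $p_-p'_+=p_+p'_-=0$. Neither point is on $L_2$, so $p_+=p'_+=0$ or $p_-=p'_-=0$. Both points thus lie on an isotropic plane through $L_2$, and Lemma 6(a) applies to joints 1 and 3.

It remains to exclude parallel ends. If $L_0\parallel L_1$ and $L_3\parallel L_4$, the direction of $\ell$ is constant in links 1 and 2. As in (b), it is perpendicular to $L_2$, so $L_0,L_1,L_2$ are parallel.

Suppose finally that only $L_0\parallel L_1$, and let $v$ be their unit direction. In link 1 the line $\ell$ lies in a constant plane $v\cdot X=c$, and $(v\cdot p'-c)^2=\rho'^2$. So $v\cdot p'\in\mathbb C$, which gives $v_-p'_+=v_+p'_-=0$. Here $v_\pm\neq0$, since $v$ is real and not parallel to $L_2$. Thus $p'\in L_2$, a contradiction. The remaining case is symmetric. ∎

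Call a bond *simple* if it has at most three turning gaps. By Lemmas 7 and 8:

> $(**)$ A simple bond has at least two closed gaps. They are nonempty, and any of them that contains a free joint has size at least three.

**Lemma 9.** *All bonds are simple if $n\le5$. If $n\le7$ and a bond with a free joint is not simple, then $n=7$ and there is an index $m$ such that $L_{m-2}\parallel L_{m-1}$, $L_{m+1}\parallel L_{m+2}$, and the free joint is $m+3$ or $m+4$.*

*Proof.* A gap of size $s$ occupies $s+1$ links. Two empty turning gaps cannot be adjacent, by Lemma 8(a). So two turning gaps, with what lies between them, occupy at least three links. Four turning gaps therefore need six links. Three need four links, with equality only for adjacent gaps of sizes $0,1,0$. This proves the first assertion.

Now let the gap $\Gamma$ contain the free joint. At most five links lie outside it, so $\Gamma$ must be turning. By Lemma 8(b) it has size at least two. The other three turning gaps then occupy at most four links, and the equality case gives the assertion. ∎

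## 6. Small loops

### Four and five joints

Let $n=4$. By $(**)$, a bond has two closed gaps of size one, so both neighbours of an active joint are Bennett joints. Hence all joints are Bennett joints, and Proposition 5 gives $F_4$.

Let $n=5$. The gap sizes of a bond are $(1,2)$ or $(1,1,0)$, and the nonempty gaps are closed. So every joint has a Bennett joint as a neighbour. Any two non-Bennett joints are therefore adjacent, and there are three consecutive Bennett joints. Proposition 4 gives $F_5$.

### Coinciding axes

**Lemma 10.** *For any $n$, if two axes coincide throughout $Y$, then $Y$ is of type C2.*

*Proof.* The two axes divide the other joints into chains of $r$ and $r'$ joints, with $r+r'=n-2$. Let $e,e'\ge1$ be the dimensions of the corresponding projections of $Y$. Write the first chain as $L_0,L_1,\dots,L_r,L_{r+1}=L_0$, and let $T$ be the infinitesimal translation along $L_0$.

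At a general point, $L_0,L_1,L_2,T$ are independent. Indeed, if neither pair of neighbours is parallel, the three directions are independent. If one pair is parallel, the translations in the span of the three lines are normal to the plane of that pair. For general $\theta_1$ this normal is not parallel to $L_0$.

Tangent vectors of the first projection give relations among $L_0,\dots,L_r,T$. Hence $e\le r-2$, and likewise $e'\le r'-2$. The two projections determine the configuration up to one rotation about $L_0$, so
$$n-5\le d\le e+e'+1\le n-5 .$$

Equality holds throughout, and the two groups of angles are independent of each other. The slide along $L_0$ is a function of either group, so it is constant. Thus the first chain closes to a loop with axes $L_0,\dots,L_r$, of rank at most $r+1-e=3$.

By Lemma 1(b), consecutive angles among $\theta_1,\dots,\theta_r$ are dependent. So $e=1$ and $r=3$. By Lemma 1(a) all four joints of this loop move, so it is $F_4$. The same holds for the second chain. ∎

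### Six and seven joints

**Lemma 11.** *Let $n\in\{6,7\}$, and suppose all bonds in which joint 1 is free are simple. If $\theta_1,\theta_3$ are dependent, then $\theta_2$ belongs to the same class.*

*Proof.* Otherwise some bond has 2 active and 1, 3 free. There are at least two active joints, so 1 and 3 lie in different gaps. Choose two closed gaps by $(**)$. Count the joints in these gaps and in the gaps of 1 and 3, together with one active joint per gap. According as two, one or none of the chosen gaps contain 1 or 3, the count is at least
$$3+3+2,\qquad 3+1+1+3,\qquad 1+1+1+1+4 .$$
Each exceeds $n$. ∎

Let $n=6$ and $d\ge2$. By Lemma 9, all bonds with a free joint are simple. If $\theta_1,\theta_3$ were dependent, freezing their class would leave a motion of joints 4, 5, 6 alone, contrary to Lemma 1(a). So some bond has 1 free and 3 active. By $(**)$ its closed gaps must be $\{6,1,2\}$ and $\{4\}$. Thus 4 is a Bennett joint. By symmetry all joints are, and Proposition 5 gives $F_6$.

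Now let $n=7$, and let $\mathcal B$ be the set of Bennett joints. By Lemma 10, no two axes coincide at a general point.

**Lemma 12.** *Suppose all bonds in which joint 1 is free are simple. Then one of the following holds:*

1. *$4\in\mathcal B$;*
2. *$7,2\in\mathcal B$;*
3. *$Y$ is of type C1 or C3, and $5,6\in\mathcal B$.*

*Proof.* Suppose first that $\theta_1,\theta_3$ are dependent. By Lemma 11, freezing their class leaves a reduced motion on at most the four joints $4,5,6,7$. It must use all four, and is $F_4$.

Its link between $L_7$ and $L_4$ is determined by the other three up to finitely many choices. So it is the same on all general level sets, and we may insert it as a rigid link throughout $Y$. This gives a second loop $7,1,2,3,4$, in which joints 1, 2, 3 move. If all five joints move, it is $F_5$, and we have C1. Otherwise exactly one of 4 and 7 is idle in it, the rest is $F_4$, and we have C3.

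Suppose now that $\theta_1,\theta_3$ are independent and $4\notin\mathcal B$. Take a bond with 1 free and 3 active, and let $\Gamma$ be the gap of 1.

All other nonempty gaps lie in $\{4,5,6\}$, and $\{4\}$ is not a closed gap. Hence there is only one other closed gap $\Gamma'$, and $\Gamma$ is closed, of size at least three. If $6\in\Gamma$, then $\Gamma'=\{4\}$, which is impossible. So $\Gamma=\{7,1,2\}$ and 6 is active. Moreover, either $\Gamma'=\{4,5\}$, or $\Gamma'=\{5\}$ and 4 is active.

We show that $\Gamma$ is pinned. Let $H$ be its matrix, and put $\sigma=\sigma_6$, $\tau=\sigma_3$ and $G=X_3Z_4X_4Z_5X_5$. The closure equation reads $Z_6HZ_3=\pm\operatorname{adj}G$, so
$$H_{\sigma\tau'}\in F^\times\cdot G_{\tau\sigma'}.$$

If $\Gamma'=\{4,5\}$, then $\tilde G_{\tau\sigma}=0$. So $\tilde G_{\tau\sigma'}$ is a unit, and it lies in $\mathbb C[\varepsilon]$ by Lemma 8(c).

If $\Gamma'=\{5\}$, then $G_{\tau\sigma'}/z_4$ has residue
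$$(X_3)_{\tau\sigma_4}\,(X_4\tilde Z_5X_5)_{\sigma_4\sigma'} .$$
The first factor is a unit, because an empty gap of a simple bond is not turning. The second is a unit because $\Gamma'$ is closed, and it lies in $\mathbb C[\varepsilon]$ by Lemma 8(b).

Multiplication by $F^\times$ does not change $\mu$. In both cases, therefore, $\mu(\tilde H_{\sigma\tau'})\in\mathbb C$, and $\Gamma$ is pinned. Lemma 8(d) gives $7,2\in\mathcal B$. ∎

The exceptional pattern of Lemma 9 cannot occur. Suppose it does, with $m=1$, so that $L_6\parallel L_7$ and $L_2\parallel L_3$. A non-simple bond with joint 3 free would require the same pattern with $m=6$ or $m=7$, and hence three consecutive parallel axes. So Lemma 12 applies at joint 3. It puts one of $6,2,7$ in $\mathcal B$, although each of these has a parallel neighbour.

Thus Lemma 12 applies at every joint and in both directions. Suppose $Y$ is not of type C, and let $j\notin\mathcal B$. Applying the lemma forwards at $j-3$ and backwards at $j+3$ gives
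$$j\pm2,\ j\pm3\in\mathcal B .$$
So any two non-Bennett joints are adjacent, and there are five consecutive Bennett joints. Proposition 4 gives $F_7$. This proves the theorem for $n\le7$.

## 7. Eight or more joints

Let $n\ge8$ and use induction on $n$. By Lemma 10 we may assume that no two axes coincide at a general point.

Freezing a class $S$ then gives a reduced motion $Y'$ with
$$n'=n-|S|,\qquad d'=d-1\ge2,\qquad 3\le n'-d'\le6-|S| .$$
The theorem applies to $Y'$. We show that $n=8$ and that all joints are Bennett joints. Proposition 5 then gives $F_8$.

**Case 1: some class has $|S|\ge2$.** Then $|S|\le3$, and $Y'$ is of type A1 or $F_6$.

Suppose it is A1. The $n'\ge5$ remaining joints form at most $|S|$ arcs of the original loop. Each arc has at most two joints, since the original loop has no block. So there are three arcs, the frozen joints are isolated, and some arc has two joints. This contradicts Lemma 6(b).

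So $Y'$ is $F_6$, which forces $d=3$, $n=8$ and $|S|=2$. By Lemma 6(b) the frozen joints are adjacent, say $S=\{7,8\}$. Joints $2,\dots,5$ are then Bennett joints of the original loop.

The link of $Y'$ between $L_6$ and $L_1$ is determined by its other five links up to finitely many choices. We may therefore insert it as a rigid link throughout $Y$. It closes $6,7,8,1$ to a four-joint loop. Joints 7 and 8 move, so by Lemma 1(a) all four do, and this loop is $F_4$.

The loops $F_6$ and $F_4$ share the inserted link. Hence they have the same ratio $|b|$ and the same feet of common normals on $L_6$ and $L_1$. All eight joints are Bennett joints.

**Case 2: every class is a single joint.** Freeze joint $n$. By Lemma 6(b), the new loop has no block, and its joints $n-1$ and $1$ are not Bennett joints. It has at least seven joints and no coinciding axes. Hence $n=8$, and $Y'$ is of type $F_7$, C1 or C3.

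In C1 and C3, three consecutive links move as part of a Bennett linkage. The two joints between them are Bennett joints of $Y'$, so they differ from 7 and 1. These three links therefore belong to the original loop, and they determine that Bennett linkage up to finitely many choices. The two angles then lie on finitely many curves that do not depend on $\theta_8$. So they are dependent on $Y$, contrary to the hypothesis of this case.

Thus $Y'$ is $F_7$. Its five consecutive Bennett joints must be $2,\dots,6$, and these are Bennett joints of the original loop. Since the frozen joint was arbitrary, all eight joints are Bennett joints.

This completes the proof of the theorem. ∎
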